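\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the Jin--Kang theorem\\ on partially normal 5-edge-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
An edge of a properly edge-colored cubic graph is normal if its two ends together see either three or five colors.
Let $\mu_3(G)$ be the least number of edges of a cubic graph $G$ left uncovered by three 1-factors.
Jin and Kang proved that every bridgeless cubic graph $G$ admits a proper 5-edge-coloring with at least $|E(G)|-\mu_3(G)$ normal edges.
We give a short, self-contained proof of their theorem.
It joins circuits of a core into stars and then colors each circuit separately by one greedy lemma.}
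\end{abstract}

\section{Introduction}
This paper concerns the number of edges that can be made normal in a proper 5-edge-coloring of a bridgeless cubic graph.
The question was raised by \v{S}\'{a}mal \cite{Samal} as an approach to the Petersen coloring conjecture.
Jin and Kang \cite{JK} showed that all but $\mu_3(G)$ edges of such a graph $G$ can be made normal, and our purpose is to prove this more simply.
Graphs are finite and loopless, and parallel edges are allowed.

\subsection{Petersen coloring conjecture}
A \textit{Petersen coloring} of a cubic graph maps its edges to those of the Petersen graph so that the three edges at any vertex go to the three edges at some vertex.
Jaeger \cite{Jaeger88} conjectured that all bridgeless cubic graphs have such a coloring, which would have implied the Berge--Fulkerson conjecture and the 5-cycle double cover conjecture.
Counterexamples were found in 2026; see Putman \cite{Putman}, and see Goedgebeur et al.\ \cite{GJMMMU} for the history and for examples on 52 vertices.

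\subsection{Normal 5-edge-coloring}
Consider a proper edge-coloring of a cubic graph with colors from $\{1,\ldots,5\}$.
The \textit{palette} of a vertex is the set of colors on its three edges.
An edge is \textit{poor} if its ends have the same palette, and \textit{rich} if their palettes share only the color of that edge.
Poor and rich edges are called \textit{normal}, and all other edges \textit{abnormal}.

Jaeger \cite{Jaeger85} proved that a cubic graph has a Petersen coloring exactly when it has a proper 5-edge-coloring without abnormal edges.
So abnormal edges cannot always be avoided.
By a result of Mattiolo, Mazzuoccolo and Mkrtchyan \cite{MMM}, it follows that no bound on their number that is sublinear in the order holds for all bridgeless cubic graphs.

\subsection{Partially normal 5-edge-coloring}
Let $M_1,M_2,M_3$ be 1-factors of a cubic graph $G$, not necessarily distinct.
Write $E_i$ for the set of edges that belong to $M_j$ for exactly $i$ indices $j$.
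Following Steffen \cite{Steffen}, we call $G[E_0\cup E_2\cup E_3]$ a \textit{core} of $G$, and denote by $\mu_3(G)$ the minimum of $|E_0|$ over all choices of the three 1-factors.

B\'{\i}lkov\'{a} \cite{Bilkova} showed that two thirds of the edges of a generalized prism, and about half of the edges of a cubic graph of large girth, can be made normal.
Pirot, Sereni and \v{S}krekovski \cite{PSS} reached the proportion $\frac{7}{15}$ for all bridgeless cubic graphs with only four colors.
The theorem we prove is the following.

\begin{theorem}[Jin and Kang \cite{JK}]\label{thm_main}
	If $G$ is a bridgeless cubic graph, then some proper 5-edge-coloring of $G$ has at least $|E(G)|-\mu_3(G)$ normal edges.
\end{theorem}

Kaiser, Kr\'{a}l' and Norine \cite{KKN} proved that every bridgeless cubic graph has three 1-factors covering at least $\frac{27}{35}$ of its edges. This gives a bound in terms of $|E(G)|$ alone.\footnote{The 2019 preprint of \cite{JK} quotes this fraction as $\frac45$. The lower bound proved in \cite{KKN} is $\frac{27}{35}$. The difference has no bearing on Theorem \ref{thm_main}.}

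\begin{corollary}
	If $G$ is a bridgeless cubic graph, then some proper 5-edge-coloring of $G$ has at least $\frac{27}{35}|E(G)|$ normal edges.
\end{corollary}

We start as Jin and Kang do. An edge lying only in $M_i$ gets color $i$, and the circuits of $G[E_0\cup E_2]$ are colored mainly with 4 and 5, so that the odd circuits are the obstacle.
Two local ideas also come from their proof.
One is that a path colored with $1,2,3$ as far as possible is followed by a rich edge.
The other is to put color 4 or 5 on an edge of $E_3$, which they do for certain pairs of short circuits.
Selecting matching edges between odd circuits is also a step in \cite{PSS}.

The new point is to put the colors 4 and 5 on a minimal subset of $E_3$ that joins every odd circuit to another circuit.
Such a set arranges the circuits into stars, and a leaf of a star imposes only one forbidden color on its center.
Every circuit can then be colored by the same lemma (Lemma \ref{lem_circuit}).
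This replaces the strings and waves of \cite{JK}, as well as the case analysis and recoloring used there for circuits of length 3, 5 and 7 and for pairs of short circuits.

\section{Definitions and lemmas}
Call the colors $1,2,3$ \textit{low} and the colors $4,5$ \textit{high}. An edge is low or high according to its color.
A vertex is \textit{mixed} if it is incident with exactly one high edge.
Every vertex $v$ incident with a high edge has a \textit{label} $\lambda(v)$: for $\{i,j,k\}=\{1,2,3\}$, we put
\[
	\lambda(v)=i \quad\text{if the palette of $v$ is } \{i,4,5\},\ \{j,k,4\} \text{ or } \{j,k,5\}.
\]

\begin{lemma}\label{lem_normal}
	A low edge with no mixed end is normal. A high edge whose ends have the same label is normal.
\end{lemma}

\begin{proof}
	Let $\{i,j,k\}=\{1,2,3\}$, and consider at each end of the edge the pair of colors on the other two edges.
	If the edge has color $i$ and no mixed end, each pair is $\{j,k\}$ or $\{4,5\}$.
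	If it has color 4 and both ends have label $i$, each pair is $\{j,k\}$ or $\{i,5\}$; color 5 is symmetric.
	In all cases the two pairs are equal or disjoint.
\end{proof}

Let $C$ be a circuit of length at least 3 in a cubic graph, with a fixed direction.
For $v\in V(C)$, let $v^+$ be the successor of $v$ on $C$, and let $e_v$ be the edge at $v$ that is not on $C$.
A \textit{marking} of $C$ consists of a set $X\subseteq V(C)$ of \textit{special} vertices, a matching $N$ of $C-X$ and a mapping $p\colon V(C)\to\{1,2,3\}$ such that:
\begin{enumerate}[(1)]
	\item for $v\in V(C)\setminus X$, the edge $e_v$ is already colored with $p(v)$;
	\item the edges $e_x$ with $x\in X$ are uncolored and lead to distinct vertices outside $C$;
	\item $p(u)=p(v)$ for every $uv\in N$;
	\item $X\neq\emptyset$ if $C$ is odd.
\end{enumerate}
A \textit{completion} assigns colors to $E(C)$, and high colors to the edges $e_x$ with $x\in X$, so that every vertex of $C$ sees three different colors.
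A vertex $v$ of $C$ is \textit{faulty} in a completion if
\[
	v\notin X \text{ and $v$ is mixed,} \qquad\text{or}\qquad v\in X \text{ and } \lambda(v)=p(v).
\]
Thus, at a special vertex, $p$ names a label that we try to avoid.
The \textit{cost} of a completion is the number of abnormal edges of $C$ plus the number of faulty vertices of $C$.
For a subgraph $P$ of $C$, let $w(P)=|E(P)\setminus N|$.

\begin{lemma}\label{lem_circuit}
	Every marked circuit $C$ has a completion of cost at most $w(C)$.
	If $X=\{x\}$, it can be chosen so that also $\lambda(x)\notin\{p(x),p(x^+)\}$.
\end{lemma}

\begin{proof}
	If both edges of $C$ at a vertex $v\notin X$ are high, then $v$ is not faulty and $\lambda(v)=p(v)$.
	Hence, by (3) and Lemma \ref{lem_normal},
	\begin{equation}
		\text{a high edge of $N$ with no mixed end is normal.} \tag{$*$}
	\end{equation}

	Case 1: $X=\emptyset$.
	Then $C$ is even, and we color it alternately with 4 and 5. By $(*)$, the cost is at most $w(C)$.

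	\smallskip
	Case 2: $X=V(C)$.
	Let $C=x_1\ldots x_kx_1$, so that $w(C)=k$.
	Color $E(C)$ properly with the low colors, permuted so that the one missing at $x_1$ is not $p(x_1)$.
	Give $e_{x_1}$ color 4.
	For $i=1,\ldots,k-1$, give $e_{x_{i+1}}$ the same high color as $e_{x_i}$ if $x_i$ and $x_{i+1}$ see the same two low colors, and the other high color if they do not.
	Then $x_ix_{i+1}$ is poor or rich, respectively.
	Only the edge $x_kx_1$ and the vertices $x_2,\ldots,x_k$ can contribute to the cost, which is therefore at most $k$.

	\smallskip
	Case 3: $\emptyset\neq X\neq V(C)$.
	The special vertices cut $C$ into $k=|X|$ \textit{segments}.
	We write a segment as $P=v_0v_1\ldots v_n$ in the direction of $C$, with $v_0=v_n$ if $k=1$.
	Its first and last edges are not in $N$, so $w(P)=1$ if $n=1$, and $w(P)\geq2$ otherwise.
	The \textit{cost of $P$} counts the abnormal edges of $P$ and the faulty vertices among $v_1,\ldots,v_n$.

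	The following \textit{greedy rule} puts low colors along $P$.
	Give $v_0v_1$ a low color $c_0\notin\{p(v_0),p(v_1)\}$.
	On arriving at an inner vertex $v_i$ with a color $c_{i-1}\neq p(v_i)$, let $c_i$ be the low color different from these two.
	Call $v_i$ \textit{blocked} if $i\leq n-2$ and $c_i=p(v_{i+1})$.
	If $v_i$ is not blocked, we may give $v_iv_{i+1}$ the color $c_i$ and go on.
	If $v_i$ is blocked, then $p(v_i)\neq p(v_{i+1})$, so $v_iv_{i+1}\notin N$ and $w(P)\geq3$.

	Each segment will be of one of the three types below. We shall choose the types so that
	\begin{equation}
		\text{every special vertex is incident with exactly one low edge.} \tag{$**$}
	\end{equation}
	Assume this for the moment. Then a special vertex is not mixed, and its label is the color of its low edge.
	If that edge leaves it in the direction of $C$, the vertex is not faulty, by the choice of $c_0$.
	So $v_n$ can be faulty only if the last edge of $P$ is low.
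	The estimates below use Lemma \ref{lem_normal} and $(*)$, and they hold for any proper choice of 4 and 5 on the high edges.

	\begin{description}
		\item[Type A.] All edges of $P$ are high. The cost of $P$ is at most $w(P)$.

		\item[Type B,] available if $w(P)\leq2$.
		No vertex can be blocked, and we color all of $P$ by the greedy rule.
		No vertex of $P$ is mixed, so all its edges are normal.
		Only $v_n$ can be faulty, and it is not when $n=1$, since $c_0\neq p(v_1)$.
		The cost of $P$ is at most $w(P)-1$.

		\item[Type C,] available if $w(P)\geq2$.
		Follow the greedy rule up to the first vertex $v_i$ that is blocked or equals $v_{n-1}$, and make all edges after $v_i$ high.
		The only mixed vertex of $P$ is $v_i$, and $\lambda(v_i)=c_i$.
		So the cost can come only from $v_i$, from the two edges of $P$ at $v_i$, and from the edges after $v_{i+1}$ that are not in $N$.
		If $i=n-1$, it is at most 3.
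		If $v_i$ is blocked, then $\lambda(v_{i+1})=p(v_{i+1})=c_i$, so $v_iv_{i+1}$ is normal; and since $v_0v_1,v_iv_{i+1}\notin N$, the cost is at most $2+(w(P)-2)$.
		In both cases the cost of $P$ is at most $\max\{w(P),3\}$.
	\end{description}

	Number the segments $P_1,\ldots,P_k$ along $C$ so that $w(P_k)$ is largest. As $X\neq V(C)$, we have $w(P_k)\geq2$.
	For $j=1,\ldots,k$ in turn, give $P_j$
	\begin{itemize}
		\item type A if $j>1$ and $P_{j-1}$ has type B;
		\item otherwise, type B if $j<k$ and $w(P_j)\leq2$;
		\item otherwise, type C.
	\end{itemize}
	Then $P_1$ begins with a low edge and $P_k$ ends with a high edge, and for $j>1$ the first edge of $P_j$ is high exactly when the last edge of $P_{j-1}$ is low.
	This proves $(**)$.
	Each vertex meets at most two high edges, counting the edges $e_x$ with $x\in X$, and $C$ has a low edge.
	So these high edges form disjoint paths, which we color alternately with 4 and 5.

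	Every $P_j$ now costs at most $w(P_j)$, except that $P_k$ may cost 3 when $w(P_k)=2$.
	Suppose that $w(P_k)=2$.
	If $k\geq2$, then $w(P_1)\leq2$, so $P_1$ has type B and saves the unit that $P_k$ may need.
	If $k=1$, then all edges of $C-v_0$ lie in the matching $N$, so $C$ is a triangle $v_0v_1v_2$ with $p(v_1)=p(v_2)$.
	Hence $\lambda(v_2)=c_2=c_0=\lambda(v_0)$, the high edge $v_2v_0$ is normal, and the cost is at most 2.
	Thus the total cost is at most $w(C)$.

	Finally, if $X=\{x\}$, then Case 3 applies and $\lambda(x)=c_0\notin\{p(x),p(x^+)\}$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
We find a proper 5-edge-coloring with at most $\mu_3(G)$ abnormal edges.
We may assume that $G$ is connected and not 3-edge-colorable.

Parallel edges are removed by induction on the order, with a standard reduction (see e.g.\ \cite{PSS}).
Suppose that $u$ and $v$ are joined by two edges, and let $uu'$ and $vv'$ be their remaining edges.
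Since $G$ is bridgeless, $u'\neq v'$, and deleting $u,v$ and adding a new edge $u'v'$ gives a bridgeless cubic graph $G'$.
A 1-factor of $G$ contains both or neither of $uu'$ and $vv'$. It therefore yields a 1-factor of $G'$, which uses the new edge in the former case. Hence $\mu_3(G')\leq\mu_3(G)$.
Given a coloring of $G'$, put the color of the new edge on $uu'$ and $vv'$, and put the other two colors seen by $u'$ on the two edges between $u$ and $v$.
Three of these four edges are poor, and $vv'$ is normal if the new edge was.
So we may assume that $G$ is simple.

\medskip
\noindent\textit{The circuits.}
Choose $M_1,M_2,M_3$ with $|E_0|=\mu_3(G)$.
At any vertex, the numbers of these 1-factors containing the three edges are $(1,1,1)$, $(0,1,2)$ or $(0,0,3)$.
So $H=G[E_0\cup E_2]$ is a union of disjoint circuits, and we give each of them a direction.
The set $E_3$ is a matching, and its ends are exactly the vertices of $H$ not covered by the matching $E_2$.
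An odd circuit of $H$ has an odd number of such vertices, so some edge of $E_3$ joins it to another circuit.

Let $S\subseteq E_3$ be a set of edges, each joining two different circuits, that meets every odd circuit and is minimal with this property.
By minimality, each $e\in S$ meets a circuit that no other edge of $S$ meets.
Choose one such circuit $L_e$ and call it a \textit{leaf}.
The circuit at the other end of $e$ is not a leaf: it differs from $L_e$, and $L_f$ does not meet $e$ for $f\neq e$.

\medskip
\noindent\textit{The coloring.}
Give color $i$ to the edges of $E_1\cap M_i$ for $i=1,2,3$, and color 1 to the edges of $E_3\setminus S$.
Every vertex outside $H$ now has palette $\{1,2,3\}$.
Let the special vertices be the ends of the edges of $S$.
For every other vertex $v$ of $H$, let $p(v)$ be the color of $e_v$.
If $uv\in E_2$ and $M_i$ is the 1-factor that avoids $uv$, then $p(u)=p(v)=i$.
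So, however we define $p$ on the special vertices, each circuit $C$ of $H$ is marked, with $N=E(C)\cap E_2$ and $w(C)=|E(C)\cap E_0|$.

For each $e=xy\in S$ with $y$ on $L_e$, put $p(x)=p(y^+)$; this is defined, as $y$ is the only special vertex of $L_e$.
Apply Lemma \ref{lem_circuit} to every circuit that is not a leaf. This colors each edge of $S$ exactly once.

Next consider a leaf $L_e$, with $e=xy$ as before.
If $x$ is faulty, choose $p(y)$ arbitrarily.
Otherwise $\lambda(x)\neq p(y^+)$, and we let $p(y)$ be the low color different from these two.
Apply Lemma \ref{lem_circuit} to $L_e$, treating $e$ as uncolored.
If necessary, exchange 4 and 5 in this completion so that $e$ keeps the color it already has; this changes neither the labels nor the cost.
If $x$ is not faulty, the second assertion of the lemma forces $\lambda(y)=\lambda(x)$, and $e$ is normal by Lemma \ref{lem_normal}.
Once all leaves are treated, we have a proper 5-edge-coloring of $G$.

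\medskip
\noindent\textit{The count.}
Every abnormal edge $e\notin E(H)$ equals $e_v$ for some faulty vertex $v$.
For $e\in S$ this has just been shown.
Any other such edge is low, so it has a mixed end $v$ by Lemma \ref{lem_normal}.
This end lies on $H$, and it is not special because $e_v=e\notin S$; hence it is faulty.
The number of abnormal edges of $G$ is therefore at most the sum of the costs of the circuits of $H$, which is at most
\[
	\sum_{C}w(C)=\sum_{C}|E(C)\cap E_0|=|E_0|=\mu_3(G).
\]
This proves the theorem. \qed

\end{document}
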